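\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathtools,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\def\R{\mathbb{R}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\L{\mathscr{L}}
\def\N{\mathcal{N}}
\def\F{\mathcal{F}}

\title[Large level sets of BBM]{A short proof of the precise large deviations for level sets of branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Ma found the exact asymptotic probability that an intermediate level set of branching Brownian motion is exponentially larger than usual. We give a short proof of their theorem. A telescoping sum over the branching events, in the spirit of Goldie's implicit renewal theory, writes a smoothed version of the probability as an exact double integral. Its limit follows by dominated convergence from a moment bound and a weak law of large numbers, both proved here.
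\end{abstract}

\maketitle

\section{Introduction}

In binary branching Brownian motion (BBM), particles move on $\R$ as independent standard Brownian motions, and each one splits in two at rate one. The system starts from one particle at the origin. Write $\N_t$ for the population at time $t$ and $X_t(u)$ for the position of $u\in\N_t$. This note is about the sizes of the level sets,
\[
 \L_t(w):=\#\{u\in\N_t: X_t(u)\ge w\},\qquad w\in\R .
\]
Their typical behavior is governed by the additive martingales
\[
 W_t(\beta):=\sum_{u\in\N_t}e^{\beta X_t(u)-(1+\beta^2/2)t},
\]
which are nonnegative and so have almost sure limits $W_\infty(\beta)$. For $0\le x<\sqrt2$, the ratio $\L_t(xt)/\E[\L_t(xt)]$ tends to $W_\infty(x)$; see Biggins \cite{Big79,Big92} and Glenz, Kistler and Schmidt \cite{GKS18}.

Upper deviations were first studied by A\"{\i}d\'ekon, Hu and Shi \cite{AHS19}. For $x>0$ and $(1-x^2/2)_+<a<1$ they obtained
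\[
 \P\big(\L_t(xt)\ge e^{at}\big)=e^{-I(x,a)t+o(t)},\qquad I(x,a):=\frac{x^2}{2(1-a)}-1 .
\]
Chen and Ma \cite{CM24} sharpened this to an asymptotic equivalent. Their proof first determines how the BBM realizes the rare event, and most of its length goes into that description. This suggests a question.
\begin{quote}
 \textbf{Question:} Can the probability be computed without describing the BBM on the rare event?
\end{quote}
We show that it can, using only estimates on the unconditioned process.

\subsection{Main result}
We keep the parameters of \cite{CM24}:
\begin{equation}\label{eq-theta-p}
 \theta:=\frac{2(1-a)}{x}\in(0,\sqrt2),\qquad
 p:=\frac{(1-a)[x^2-2(1-a)]}{x^2-2(1-a)^2}\in(0,1).
\end{equation}
The statement also involves the tail constant
\begin{equation}\label{eq-tail}
 C_{W_\infty(\theta)}:=\lim_{\xi\to\infty}\xi^{2/\theta^2}\,\P\big(W_\infty(\theta)>\xi\big).
\end{equation}
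This limit exists and lies in $(0,\infty)$ by Liu \cite[Theorem 2.2]{Liu00}, applied to the BBM at integer times.

\begin{theorem}[Precise large deviations]\label{thm-main}
Let $x>0$ and $(1-x^2/2)_+<a<1$. Let $y>0$ be a constant or, more generally, a positive function of $t$ with $\ln y=o(\sqrt t)$. Then, as $t\to\infty$,
\[
 \P\Big(\L_t(xt)\ge \frac{y}{\sqrt t}\,e^{at}\Big)=[1+o(1)]\,C_\star(x,a)\,y^{-2/\theta^2}e^{-I(x,a)t},
\]
where
\begin{equation}\label{eq-Cstar}
 C_\star(x,a):=\sqrt{\frac{1-p}{1-p+2p/\theta^2}}\;
 \frac{C_{W_\infty(\theta)}}{\big(\theta\sqrt{2\pi(1-p)}\big)^{2/\theta^2}} .
\end{equation}
\end{theorem}

For constant $y$ this is \cite[Theorem 1.1]{CM24}. Letting $y$ vary costs nothing in our proof. In particular, replacing $y$ by $y\sqrt t$ gives the companion estimate stated in \cite{CM24},
\[
 \P\big(\L_t(xt)\ge ye^{at}\big)\sim C_\star(x,a)\,y^{-2/\theta^2}\,t^{-1/\theta^2}e^{-I(x,a)t}.
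\]

\begin{remark}
Apart from the branching property and the many-to-one formula, we quote two results: the existence of the limit \eqref{eq-tail}, which the statement already presupposes, and the von Bahr--Esseen inequality \eqref{eq-vBE}. No lemma of \cite{CM24} is used. That paper also describes the overlap and the maximum of the conditioned BBM (its Theorems 1.2 and 1.3); we do not reprove those results.
\end{remark}

\subsection{Related work and further questions}
The only earlier proof of Theorem \ref{thm-main} that we know of is the one in \cite{CM24}. The parameter $\theta$, the role of $W_\infty(\theta)$, and the linear transformation and exponential tilt used in Section \ref{sec-sharp} all come from that paper.

The method is an adaptation of the implicit renewal theory of Goldie \cite{Gol91}, which Jelenkovi\'c and Olvera-Cravioto \cite{JO12} extended to trees. They find the tail of the solution of a distributional fixed point equation by telescoping over generations. The telescoping, the observation that moments below the tail index suffice, and the form of the constant in Lemma \ref{lem-constant} are taken from this theory. A level set does not solve a fixed point equation, since its law depends on both the time and the level. Our contribution is to run the argument in space and time, with a moment bound (Lemma \ref{lem-moment}) that is uniform in both and retains the factor $t^{-1/2}$. The law of large numbers we need (Lemma \ref{lem-LLN}) is a weak form of the local limit theorems of Biggins \cite{Big79,Big92}, and we prove it by the $L^q$ technique of \cite{Big92}.

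For upper deviations of the maximum of BBM, see \cite{CR88,DMS16}. For level sets of branching random walks, upper deviation rates were found by Zhang and Luo \cite{ZL24}. It would be interesting to see whether the present argument yields exact asymptotics in that setting.

\subsection{Proof ideas}
Put $\kappa=2/\theta^2$ and $N=ye^{at}/\sqrt t$. The proof in \cite{CM24} begins by showing that, on the rare event, the global minimum of a linearly transformed BBM lies within $O(1)$ of a prescribed value. This takes a rough large deviation bound, a moderate deviation bound, a one-big-jump inequality, and a truncated moment of order $\kappa+\frac12$ from \cite{CDM24}. A spine decomposition and several truncations then replace the level set by $W_\infty(\theta)$, and the conditional limit theorem of \cite{CDM24} gives the constant.

We need none of these steps. Let $f$ be a Lipschitz approximation of $\mathbf 1_{[1,\infty)}$. At each branching event, let $\alpha N$ and $\beta N$ be the contributions of the two children to the level set, and record the defect
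\[
 f(\alpha+\beta)-f(\alpha)-f(\beta).
\]
For large $t$ the defects add up exactly to $f(\L_t(xt)/N)$. So $\E f(\L_t(xt)/N)$ is an integral, over the time and place of one branching event, of a mean defect.

The defect is small unless \emph{both} children contribute: it is at most a constant times $\alpha^{\kappa-1/2}\beta+\alpha\beta^{\kappa-1/2}$. The children are independent, so moments of orders $\kappa-\frac12$ and $1$ give decay of order $\kappa+\frac12$. This beats the exponent $\kappa$ coming from the density of branching events. The integral therefore concentrates on branching events from which a \emph{typical} subtree contributes about $N$ particles, and there the law of large numbers applies.

\subsection*{Notation convention}
The pair $(x,a)$ is fixed throughout. We write $I=I(x,a)$, $C_\star=C_\star(x,a)$, $W=W_\infty(\theta)$, $C_W=C_{W_\infty(\theta)}$, and
\[
 \kappa:=2/\theta^2,\qquad \mu:=1-\theta^2/2,\qquad s:=pt .
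\]
The assumption $x^2>2(1-a)$ says that $a<\mu$, so $\kappa>1$. Dividing the numerator and denominator of $p$ by $x^2$ gives $\mu p=\mu-a$. Together with $\theta x=2(1-a)$ and $I=\kappa(1-a)-1$, this yields
\begin{equation}\label{eq-algebra}
 \kappa\mu=\kappa-1,\qquad I=\kappa\mu p,\qquad \theta(x-\theta)=2\mu p,\qquad
 1+\tfrac{\theta^2}{2}-\theta x=a-\mu p .
\end{equation}

Let $B$ be a standard Brownian motion, $\gamma_r$ the density of $B_r$, and $\varphi=\gamma_1$. We use twice the identity
\begin{equation}\label{eq-tilt}
 \gamma_r(v)=e^{-\lambda v+\lambda^2r/2}\,\gamma_r(v-\lambda r),\qquad \lambda\in\R .
\end{equation}
Set $S_r:=\theta B_r-(1+\theta^2/2)r$. Then
\begin{equation}\label{eq-psi}
 e^r\,\E[e^{qS_r}]=e^{\psi(q)r},\qquad \psi(q):=(q-1)(q/\kappa-1),
\end{equation}
and $\psi<0$ on $(1,\kappa)$.

For $f:[0,\infty)\to\R$ and $\alpha,\beta\ge0$, put
\[
 \Delta f(\alpha,\beta):=f(\alpha+\beta)-f(\alpha)-f(\beta),\qquad
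 \Delta_q(\alpha,\beta):=(\alpha+\beta)^q-\alpha^q-\beta^q .
\]
A \emph{test function} is a bounded Lipschitz function on $[0,\infty)$ that vanishes in a neighborhood of $0$. A prime on a random variable denotes an independent copy, and $(\F_r)$ is the filtration of the BBM. The notation $A\lesssim A_1$ means $A\le CA_1$, where $C$ depends only on $x$, $a$, and the exponent $q$ or test function $f$ under discussion.

\section{Preliminaries}\label{sec-prelim}

\subsection{Summing over branching events}
By the many-to-one formula, the mean density of particles at time $r$ and position $v$ is $e^r\gamma_r(v)$. Since particles split at rate one, the branching events have intensity $e^r\gamma_r(v)\dif v\dif r$.

\begin{lemma}\label{lem-identity}
Let $f:[0,\infty)\to\R$ be a Borel function of at most polynomial growth with $f(0)=0$. For all $t\ge0$ and $w\in\R$,
\begin{equation}\label{eq-identity}
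\begin{split}
 \E f(\L_t(w))={}&f(1)\,e^t\,\P(B_t\ge w)\\
 &+\int_0^t\!\!\int_\R e^r\gamma_r(v)\,
 \E\Big[\Delta f\big(\L_{t-r}(w-v),\L'_{t-r}(w-v)\big)\Big]\dif v\dif r .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
For a particle $u$ born by time $t$, let $n_u$ be the number of particles counted by $\L_t(w)$ that descend from $u$ or equal $u$. If $u$ splits by time $t$ into $u1$ and $u2$, then $n_u=n_{u1}+n_{u2}$. The sum of $f(n_u)-f(n_{u1})-f(n_{u2})$ over all such $u$ telescopes to $f(\L_t(w))-\sum_{u\in\N_t}f(n_u)$. For $u\in\N_t$ we have $n_u\in\{0,1\}$, so
\[
 f(\L_t(w))=f(1)\,\L_t(w)+\sum_{u\text{ splits by time }t}\Delta f(n_{u1},n_{u2}).
\]
The absolute values of the terms sum to at most a polynomial in $\#\N_t$, which is a geometric variable, so we may take expectations. Given that $u$ splits at time $r$ and position $v$, the variables $n_{u1}$ and $n_{u2}$ are independent copies of $\L_{t-r}(w-v)$. Integrating against the intensity of branching events gives \eqref{eq-identity}.
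\end{proof}

For $f=\mathbf 1_{(0,\infty)}$, \eqref{eq-identity} is the familiar integral form of the F-KPP equation for the maximum.

\subsection{The martingale limit}
By \eqref{eq-tail}, $\E[W^q]<\infty$ for $0<q<\kappa$. The tail constant will appear in the following form.

\begin{lemma}\label{lem-constant}
We have $\E[\Delta_\kappa(W,W')]=(\kappa-1)\,C_W$.
\end{lemma}

\subsection{Useful inequalities}
The inequality of von Bahr and Esseen \cite{vBE65} states that, for independent centered variables $\xi_1,\dots,\xi_n$ and $1\le q\le2$,
\begin{equation}\label{eq-vBE}
 \E\Big|\sum_{i}\xi_i\Big|^q\le 2\sum_i\E|\xi_i|^q .
\end{equation}
We also need two elementary bounds on defects.

\begin{lemma}\label{lem-defect}
Let $\alpha,\beta\ge0$.
\begin{enumerate}[(i)]
 \item For $q>1$, \ $0\le\Delta_q(\alpha,\beta)\le q2^{q-1}(\alpha^{q-1}\beta+\alpha\beta^{q-1})$.
 \item For a test function $f$, \ $|\Delta f(\alpha,\beta)|\lesssim\min\{1,\ \alpha^{\kappa-1/2}\beta+\alpha\beta^{\kappa-1/2}\}$.
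\end{enumerate}
\end{lemma}

Lemmas \ref{lem-constant} and \ref{lem-defect} are proved in Appendix \ref{app}.

\section{Sharp Estimate}\label{sec-sharp}

\subsection{Proof of Theorem \ref{thm-main}}\label{sec-proof}
We measure $\L_t(w)$ against
\[
 m(t,w):=\frac{1}{\sqrt{1+t}}\,e^{(1+\theta^2/2)t-\theta w}.
\]
The two lemmas below are all we need to know about level sets. They are proved in \S\ref{sec-lemmas}.

\begin{lemma}[Moment bound]\label{lem-moment}
Let $0<q<\kappa$. Then $\E[\L_t(w)^q]\lesssim m(t,w)^q$ for all $t\ge0$ and $w\in\R$.
\end{lemma}

\begin{lemma}[Law of large numbers]\label{lem-LLN}
If $t\to\infty$ and $(w-\theta t)/\sqrt t\to g\in\R$, then $\L_t(w)/m(t,w)$ converges in probability to $\theta^{-1}\varphi(g)\,W$.
\end{lemma}

Let $N:=ye^{at}/\sqrt t$ and $\ell:=\ln y=o(\sqrt t)$. We first treat test functions.

\begin{proposition}\label{prop-smooth}
For every test function $f$,
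\[
 \lim_{t\to\infty}y^\kappa e^{It}\,\E f\Big(\frac{\L_t(xt)}{N}\Big)
 =\kappa\,C_\star\int_0^\infty f(\xi)\,\xi^{-\kappa-1}\dif\xi .
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop-smooth} admitting Lemmas \ref{lem-moment} and \ref{lem-LLN}]
\underline{Step 1: an exact formula.}
Apply Lemma \ref{lem-identity} to $f(\cdot/N)$ with $w=xt$. Since $N\to\infty$, we have $f(1/N)=0$ for large $t$, and only the double integral remains. For each $r$, replace the position $v$ by the variable $z$ defined by
\[
 \theta v-(1+\theta^2/2)r=\mu s+\ell+z .
\]
The last two identities in \eqref{eq-algebra} give
\begin{gather}
 \frac{m(t-r,xt-v)}{N}=\rho\,e^z,\qquad\text{where }\ \rho:=\sqrt{\frac{t}{1+t-r}},\label{eq-size}\\
 xt-v-\theta(t-r)=-\frac{\mu(r-s)+\ell+z}{\theta}.\label{eq-offset}
\end{gather}
Next use \eqref{eq-tilt} with $\lambda=\kappa\theta=2/\theta$, for which $\lambda^2/2=\kappa$. Since $\kappa\mu s=It$ and $\theta(v-\lambda r)=z+\ell-\mu(r-s)$, we get
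\[
 e^r\gamma_r(v)\dif v=e^{-\kappa(\mu s+\ell+z)}\gamma_r(v-\lambda r)\dif v
 =y^{-\kappa}e^{-It}e^{-\kappa z}\,\gamma_{\theta^2r}\big(z+\ell-\mu(r-s)\big)\dif z .
\]
Hence, for large $t$,
\begin{equation}\label{eq-exact}
 y^\kappa e^{It}\,\E f\Big(\frac{\L_t(xt)}{N}\Big)
 =\int_0^t\!\!\int_\R\gamma_{\theta^2r}\big(z+\ell-\mu(r-s)\big)\,h_t(r,z)\dif z\dif r,
\end{equation}
where
\[
 h_t(r,z):=e^{-\kappa z}\,\E[\Delta f(Y,Y')],\qquad Y:=\frac{\L_{t-r}(xt-v)}{N}.
\]

\smallskip
\underline{Step 2: domination.}
By Lemma \ref{lem-defect}(ii), independence, Lemma \ref{lem-moment} and \eqref{eq-size},
\[
 \E|\Delta f(Y,Y')|\lesssim\min\big\{1,\ \E[Y^{\kappa-1/2}]\,\E[Y]\big\}
 \lesssim\min\big\{1,\ (\rho e^z)^{\kappa+1/2}\big\}.
\]
Using the first bound for $z\ge0$ and the second for $z<0$, we obtain
\begin{equation}\label{eq-dom}
 |h_t(r,z)|\lesssim(1+\rho)^{\kappa+1/2}\,e^{-|z|/2}.
\end{equation}

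Let $\delta:=\frac12\min\{p,1-p\}$ and $\eta:=\mu\delta/3$. If $|r-s|>\delta t$ and $t$ is large, then $|\mu(r-s)-\ell|\ge2\eta t$, so
\begin{align*}
 \int_\R\gamma_{\theta^2r}\big(z+\ell-\mu(r-s)\big)e^{-|z|/2}\dif z
 &=\E\big[e^{-|\mu(r-s)-\ell+\theta B_r|/2}\big]\\
 &\le e^{-\eta t/2}+\P(\theta|B_t|\ge\eta t).
\end{align*}
This is exponentially small in $t$, while $\rho\le\sqrt t$. Such $r$ therefore contribute $o(1)$ to \eqref{eq-exact}.

For $|r-s|\le\delta t$, substitute $r=s+g\,\theta\sqrt s/\mu$. Then
\begin{equation}\label{eq-kernel}
 \gamma_{\theta^2r}\big(z+\ell-\mu(r-s)\big)\dif r
 =\frac1\mu\sqrt{\frac sr}\;\varphi\bigg(\sqrt{\frac sr}\,\Big(g-\frac{z+\ell}{\theta\sqrt s}\Big)\bigg)\dif g .
\end{equation}
In this range $\rho$ is bounded and $\frac23\le s/r\le2$. For large $t$, the density on the right of \eqref{eq-kernel} is thus
\[
 \lesssim\exp\Big(-|g|+\frac{|z|+|\ell|}{\theta\sqrt s}\Big)\lesssim e^{-|g|+|z|/4}.
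\]
By \eqref{eq-dom}, the integrand in the variables $(g,z)$ is bounded by a constant times the integrable function $e^{-|g|-|z|/4}$.

\smallskip
\underline{Step 3: the limit.}
Fix $(g,z)\in\R^2$ and let $t\to\infty$. Then $r/t\to p$, so $\rho\to(1-p)^{-1/2}$ and the density in \eqref{eq-kernel} tends to $\varphi(g)/\mu$. By \eqref{eq-offset},
\[
 \frac{xt-v-\theta(t-r)}{\sqrt{t-r}}\longrightarrow-g\sqrt{\frac{p}{1-p}} .
\]
Lemma \ref{lem-LLN} and \eqref{eq-size} now show that $Y$ converges in law to $c(g)e^zW$, where
\[
 c(g):=\frac{1}{\theta\sqrt{2\pi(1-p)}}\exp\Big(-\frac{p\,g^2}{2(1-p)}\Big).
\]
The function $\Delta f$ is bounded and continuous. By dominated convergence, \eqref{eq-exact} tends to
\begin{equation}\label{eq-limit}
 \frac1\mu\int_\R\varphi(g)\int_\R e^{-\kappa z}\,
 \E\big[\Delta f\big(c(g)e^zW,\,c(g)e^zW'\big)\big]\dif z\dif g .
\end{equation}

It remains to evaluate this. Put $K:=\int_0^\infty f(\xi)\xi^{-\kappa-1}\dif\xi$. For every $\alpha\ge0$ we have $\int_\R e^{-\kappa z}f(\alpha e^z)\dif z=K\alpha^\kappa$, and the integral converges absolutely. Therefore
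\[
 \int_\R e^{-\kappa z}\,\Delta f(\alpha e^z,\beta e^z)\dif z=K\,\Delta_\kappa(\alpha,\beta),\qquad\alpha,\beta\ge0 .
\]
In \eqref{eq-limit} we may exchange the expectation and the $z$-integral, by Lemma \ref{lem-defect}(ii) and the finiteness of $\E[W^{\kappa-1/2}]$ and $\E[W]$. By Lemma \ref{lem-constant} and $\kappa-1=\kappa\mu$, the limit \eqref{eq-limit} equals
\[
 \frac K\mu\,\E[\Delta_\kappa(W,W')]\int_\R\varphi(g)c(g)^\kappa\dif g
 =\kappa K\,\frac{C_W}{\big(\theta\sqrt{2\pi(1-p)}\big)^{\kappa}}\Big(1+\frac{\kappa p}{1-p}\Big)^{-1/2}
 =\kappa K\,C_\star .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Given $\epsilon\in(0,1)$, choose test functions $f_\pm$ with
\[
 \mathbf 1_{[1+\epsilon,\infty)}\le f_-\le\mathbf 1_{[1,\infty)}\le f_+\le\mathbf 1_{[1-\epsilon,\infty)} .
\]
By Proposition \ref{prop-smooth}, every limit point of $y^\kappa e^{It}\,\P(\L_t(xt)\ge N)$ lies between $C_\star(1+\epsilon)^{-\kappa}$ and $C_\star(1-\epsilon)^{-\kappa}$. Let $\epsilon\downarrow0$.
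\end{proof}

\subsection{Proofs of the lemmas in Section \ref{sec-proof}}\label{sec-lemmas}
Both proofs rest on two computations. First, the many-to-one formula and \eqref{eq-tilt} with $\lambda=\theta$ give, for $t>0$,
\begin{equation}\label{eq-mean}
 \frac{\E[\L_t(w)]}{m(t,w)}=\sqrt{1+t}\int_0^\infty e^{-\theta\xi}\,\gamma_t(w-\theta t+\xi)\dif\xi .
\end{equation}
The integral is at most $\min\{1,(\theta\sqrt{2\pi t})^{-1}\}$, so the ratio is bounded uniformly in $t$ and $w$. (At $t=0$ it is at most $1$.) If $t\to\infty$ and $(w-\theta t)/\sqrt t\to g$, the ratio tends to $\varphi(g)/\theta$ by dominated convergence.

Second, for $0\le r\le t$,
\begin{equation}\label{eq-scaling}
 \frac{m(t-r,w-v)}{m(t,w)}=\sqrt{\frac{1+t}{1+t-r}}\;e^{\theta v-(1+\theta^2/2)r}.
\end{equation}
Since $1+t\le(1+r)(1+t-r)$, it follows from \eqref{eq-psi} that, for $q>0$,
\begin{equation}\label{eq-contract}
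 e^r\,\E\big[m(t-r,w-B_r)^q\big]\le(1+r)^{q/2}e^{\psi(q)r}\,m(t,w)^q .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem-moment}]
We use induction on $\lceil q\rceil$. For $q\le1$, the claim follows from the bound on \eqref{eq-mean} and Jensen's inequality. Let $1<q<\kappa$. By Lemma \ref{lem-defect}(i), independence, and the cases $q-1$ and $1$,
\[
 \E\big[\Delta_q(\L_t(w),\L_t'(w))\big]\lesssim m(t,w)^q\qquad\text{for all }t\ge0,\ w\in\R .
\]
Also $\mathbf 1_{\{B_t\ge w\}}\le e^{q\theta(B_t-w)}=m(0,w-B_t)^q$. Apply Lemma \ref{lem-identity} with $f(\xi)=\xi^q$, and then \eqref{eq-contract}:
\begin{align*}
 \E[\L_t(w)^q]&\lesssim e^t\,\E\big[m(0,w-B_t)^q\big]+\int_0^te^r\,\E\big[m(t-r,w-B_r)^q\big]\dif r\\
 &\le m(t,w)^q\Big[(1+t)^{q/2}e^{\psi(q)t}+\int_0^\infty(1+r)^{q/2}e^{\psi(q)r}\dif r\Big].
\end{align*}
The bracket is bounded in $t$ because $\psi(q)<0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-LLN}]
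Fix $r>0$ and $1<q<\min\{2,\kappa\}$, and take $t>r$. Given $\F_r$, the variable $\L_t(w)$ is a finite sum, over $u\in\N_r$, of independent variables distributed as $\L_{t-r}(w-X_r(u))$. Applying \eqref{eq-scaling} and the limit of \eqref{eq-mean} to each term, we find
\[
 \frac{\E[\L_t(w)\mid\F_r]}{m(t,w)}\longrightarrow\frac{\varphi(g)}{\theta}\,W_r(\theta)\qquad\text{almost surely.}
\]
On the other hand, \eqref{eq-vBE} applied conditionally on $\F_r$, Lemma \ref{lem-moment}, the many-to-one formula and \eqref{eq-contract} give
\[
 \E\bigg|\frac{\L_t(w)-\E[\L_t(w)\mid\F_r]}{m(t,w)}\bigg|^q
 \lesssim\E\bigg[\sum_{u\in\N_r}\frac{m(t-r,w-X_r(u))^q}{m(t,w)^q}\bigg]
 \le(1+r)^{q/2}e^{\psi(q)r}.
\]
The right side does not depend on $t$ or $w$. As $r\to\infty$ it tends to $0$, while $W_r(\theta)\to W$ almost surely. The lemma follows by letting first $t\to\infty$ and then $r\to\infty$.
\end{proof}

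\appendix

\section{Proofs of the lemmas in Section \ref{sec-prelim}}\label{app}

\subsection{Proof of Lemma \ref{lem-defect}}
By symmetry, assume $\alpha\ge\beta$. In (i), the lower bound is the superadditivity of $\xi^q$, and the mean value theorem gives $(\alpha+\beta)^q-\alpha^q\le q(2\alpha)^{q-1}\beta$.

In (ii), $\Delta f$ is bounded because $f$ is. Suppose $f$ vanishes on $[0,2\epsilon]$. If $\alpha\le\epsilon$, then $\Delta f(\alpha,\beta)=0$. If $\alpha>\epsilon$, then
\[
 |\Delta f(\alpha,\beta)|\le|f(\alpha+\beta)-f(\alpha)|+|f(\beta)-f(0)|
 \lesssim\beta\le(\alpha/\epsilon)^{\kappa-1/2}\beta .
\]
\qed

\subsection{Proof of Lemma \ref{lem-constant}}
Decomposing at the first branching event shows that $W$ has the law of $e^{S_\tau}(W+W')$, where $\tau$ is exponential with mean one and $\tau,B,W,W'$ are independent. Let $1<q<\kappa$. By \eqref{eq-psi}, $\E[e^{qS_\tau}]=1/(2-\psi(q))$. Hence $(2-\psi(q))\,\E[W^q]=\E[(W+W')^q]$, that is,
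\[
 \E[\Delta_q(W,W')]=-\psi(q)\,\E[W^q]
 =\frac{q-1}{\kappa}\,(\kappa-q)\int_0^\infty q\,\xi^{q-1}\,\P(W>\xi)\dif\xi .
\]
Let $q\uparrow\kappa$. By \eqref{eq-tail}, the integral is asymptotic to $\kappa C_W/(\kappa-q)$, so the right side tends to $(\kappa-1)C_W$. By Lemma \ref{lem-defect}(i), $\Delta_q(W,W')$ is dominated by the integrable variable
\[
 \kappa2^{\kappa-1}\big[(1+W)^{\kappa-1}W'+W(1+W')^{\kappa-1}\big],
\]
so the left side tends to $\E[\Delta_\kappa(W,W')]$. \qed

\end{document}
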